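# A short proof of the dichotomy for homomorphism orbit counting in degenerate graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paul-Pena and Seshadhri determined, under the Triangle Detection Conjecture, the patterns whose homomorphism orbit counts can be computed in near-linear time in graphs of bounded degeneracy. We give a short, self-contained proof of their theorem. The algorithm follows from one lemma about reachability in acyclic digraphs. The lower bound is a direct reduction from triangle detection. The proof needs no tree decompositions, hypergraph acyclicity, tensor products or linear algebra, and it does not assume the dichotomy for total homomorphism counts.

## 1. Introduction

Graphs are finite and simple. The pattern $H$ is fixed and has $k\ge 2$ vertices, and implicit constants may depend on it. The host $G$ has $n$ vertices, $m$ edges and degeneracy $\kappa$. Thus $\kappa$ is the least number such that, in some ordering of $V(G)$, every vertex has at most $\kappa$ later neighbours. We use the word RAM with $O(\log n)$-bit words.

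For a nonempty set $X\subseteq V(H)$ and a vertex $v\in V(G)$, let
$$N_X(v)=\bigl|\{\varphi\in \operatorname{Hom}(H,G): v\in\varphi(X)\}\bigr| .$$
*Orbit counting* asks for $N_X(v)$ for every $v$ and every orbit $X$ of $\operatorname{Aut}(H)$.

A *long hole* is an induced cycle with at least six edges. A *long $X$-path* is an induced path with at least six edges and both ends in $X$. The parameter $\mathrm{LIPCO}(H)$ is the greatest length of an induced path between two vertices of the same orbit, where an induced cycle counts as a path with equal ends. So $\mathrm{LIPCO}(H)>5$ exactly when $H$ has a long hole, or a long $X$-path for some orbit $X$.

The *Triangle Detection Conjecture* [1] says that, for some $\gamma>0$, no algorithm decides in expected time $O(M^{1+\gamma})$ whether an $M$-edge graph has a triangle. (It is also written as an $\Omega(M^{1+\gamma})$ lower bound, which is equivalent up to decreasing $\gamma$. Our reduction preserves the exponent in either form.)

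**Theorem 1** (Paul-Pena and Seshadhri [13]). *Consider connected hosts of bounded degeneracy.*

- *If $\mathrm{LIPCO}(H)\le5$, orbit counting has a deterministic $O(m\log n)$-time algorithm.*
- *If $\mathrm{LIPCO}(H)>5$ and the Triangle Detection Conjecture holds with constant $\gamma$, orbit counting has no algorithm with expected time $O(m^{1+\gamma})$.*

Connectedness is a standing convention in [13]. The dependence on the degeneracy stated there is $O(\kappa^{k-1})$.

### The known proof

The only earlier proof that I know of is the one in [13]. It imports four substantial results.

1. *Every acyclic orientation of a graph without long holes has DAG treewidth one.* Bera, Pashanasangi and Seshadhri [4] prove this by an induction on partial decompositions, using auxiliary "unique reachability graphs". Bera, Gishboliner, Levanzov, Seshadhri and Shapira [3] instead invoke the obstruction theorem for $\alpha$-acyclic hypergraphs [2] and translate its two kinds of obstruction into induced cycles.
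2. Bressan's dynamic program over DAG tree decompositions [5], which [13] adapts to give counts at each vertex.
3. The principle of Curticapean, Dell and Marx [8] that a linear combination of homomorphism counts is as hard as each of its terms, in the linear-time form of [3]. Its proof uses tensor products and the linear independence of homomorphism counts.
4. The hardness of the total homomorphism count for patterns with a long hole [3, 4].

Later extensions of the dichotomy for total counts [14, 15] also work through decompositions of this kind.

### What is new

We prove the following statement without assuming any of these four results. The only outside tools are radix sort and the linear-time computation of a degeneracy ordering [12].

**Theorem 2.** *Let $X$ be any nonempty subset of $V(H)$.*

**(a)** *If $H$ has no long hole and no long $X$-path, all values $N_X(v)$ can be computed deterministically in time $O(n+\kappa^{k-1}m)$.*

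**(b)** *Otherwise, triangle detection in a graph with $M$ edges and no isolated vertices reduces, in deterministic time $O(M)$, to computing $N_X$ on $O(1)$ hosts. Each host is connected, has $O(M)$ edges and has degeneracy at most $k$.*

Theorem 1 follows by applying (a) to every orbit, or (b) to one orbit. The lower bound holds even if the constant in $O(m^{1+\gamma})$ may depend arbitrarily on $\kappa$.

The simplification has two sources.

- **A reachability lemma** (Lemma 3) replaces result 1. It gives a one-line recurrence for the counts at any chosen pattern vertex, which replaces result 2.
- **A nonnegative weight** on homomorphisms removes the need for result 3. It lets us run the triangle reduction directly on the numbers $N_X(v)$, so no separate hardness theorem is needed either.

As minor by-products, $X$ need not be an orbit and the factor $\log n$ disappears.

The other ingredients are known, and we prove them where they are used. Orienting the host goes back to Chiba and Nishizeki [6]. Tabulating extension counts follows Yannakakis [16] and Bressan [5]. Recursion on components is familiar from hypertree decompositions [10] and DAG elimination forests [11]. The passage from rooted counts to $N_X$ at the end of Section 3 is that of [13]. The gadget in Section 4 is a variant of the one in [4], and inclusion–exclusion over labels is standard (see, for example, [4, 9]). Lemma 3 is similar in spirit to an undirected domination lemma of Chudnovsky, Pilipczuk, Pilipczuk and Thomassé [7, Lemma 4.1].

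## 2. The reachability lemma

Let $P$ be an acyclic digraph. Neighbours, components and paths refer to the underlying graph unless we say "directed". Write $R(s)$ for the set of vertices reachable from $s$ by a directed path, including $s$.

A *piece* is the vertex set $C$ of a component of $P-R(s)$, for some vertex $s$. Let $\partial C$ be the set of all vertices outside $C$ that are reachable from $C$. No arc leaves $R(s)$, so
$$\partial C\subseteq R(s),\quad\text{and every arc with an end in } C \text{ has both ends in } C\cup\partial C. \tag{1}$$

**Lemma 3.** *If the underlying graph of $P$ has no long hole, then every piece $C$ contains a vertex $t$ with $\partial C\subseteq R(t)$.*

*Proof.* Let $C$ be a component of $P-U$, where $U=R(s)$. For $c\in C$ put $T(c)=R(c)\setminus C$. The union of these sets is $\partial C\subseteq U$. Choose $t\in C$ with $|T(t)|$ maximum, and suppose that $T(t)\ne\partial C$. We will find a long hole.

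Since $C$ is connected, it contains a path $Q$ from $t$ to a vertex $u$ with $T(u)\not\subseteq T(t)$. End $Q$ at the first such vertex. Pick $y\in T(u)\setminus T(t)$. By maximality we can also pick $x\in T(t)\setminus T(u)$.

Call a vertex *red* if it reaches $x$, and *blue* if it reaches $y$. No vertex of $Q$ has both colours, because $u$ is not red and the others are not blue. The vertex $s$ has both. Let $a$ be the last vertex of $U$, in a topological order, that has both.

Let $W$ consist of the vertices of

- the path $Q$;
- a directed path from $t$ to $x$ and a directed path from $u$ to $y$;
- a directed path from $a$ to $x$ and a directed path from $a$ to $y$, each with $a$ removed.

We make three observations.

**(i)** *No vertex of $W$ has both colours, and no arc within $W$ joins a red vertex and a blue vertex.* We have checked the vertices of $Q$. Nothing reachable from $t$ is blue, and nothing reachable from $u$ is red. The last two paths are covered by the choice of $a$. Finally, the tail of an arc between a red and a blue vertex would have both colours.

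**(ii)** *Every $w\in W\cap U$ is coloured, and its neighbours in $W$ have the same colour.* Since $Q$ avoids $U$, the vertex $w$ lies on a directed path to $x$ or $y$. A neighbour in $W\cap U$ is coloured for the same reason, so (i) applies. A neighbour outside $U$ sends its arc to $w$, and so inherits the colour of $w$.

**(iii)** *Every neighbour of $a$ in $W$ lies in $U$, and hence is coloured.* An in-neighbour of $a$ would have both colours, and the out-neighbours of $a$ lie in $U$.

By (i) we have $a\notin W$, and in particular $a\ne x,y$. So $P[W]$ is connected and contains a red neighbour and a blue neighbour of $a$. Let $w_1\dots w_r$ be a shortest path in $P[W]$ from the set of red neighbours of $a$ to the set of blue neighbours of $a$. This path is induced. By (iii) and minimality, none of its inner vertices is adjacent to $a$.

By (ii) and (iii), $w_1,w_2$ are red and $w_{r-1},w_r$ are blue. By (i), this forces $r\ge5$. Hence $a\,w_1\dots w_r\,a$ is a long hole, a contradiction. ∎

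## 3. The algorithm

Write $\hom(F,G;s\mapsto v)$ for the number of homomorphisms $F\to G$ that send $s$ to $v$.

**Proposition 4.** *Let $F$ have at most $k$ vertices and no long hole, and let $s\in V(F)$. The numbers $\hom(F,G;s\mapsto v)$, for all $v\in V(G)$, can be computed deterministically in total time $O(n+\kappa^{k-1}m)$.*

*Proof.* Compute a degeneracy ordering of $G$ in time $O(n+m)$ [12] and direct each edge forwards. This gives an acyclic digraph $D$ with outdegrees at most $\kappa$. Each homomorphism $F\to G$ is a homomorphism $P\to D$ for exactly one orientation $P$ of $F$, and that orientation is acyclic. It therefore suffices to treat each acyclic orientation $P$ separately and add the results.

For $A\subseteq V(P)$, let $\Phi(A)$ be the set of homomorphisms $P[A]\to D$. For any vertex $t$, we can list $\Phi(R(t))$ within the time bound. If $R(t)=\{t\}$, there are $n$ maps. Otherwise, take a spanning out-tree of $P[R(t)]$ rooted at $t$. Map one arc at its root in $m$ ways, and map each further vertex to one of the at most $\kappa$ out-neighbours of its parent's image. This gives at most $m\kappa^{k-2}$ candidates, each of which can be checked in time $O(\kappa)$.

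For a piece $C$ and $\beta\in\Phi(\partial C)$, let $f_C(\beta)$ be the number of maps in $\Phi(C\cup\partial C)$ that extend $\beta$. By (1), a map $\alpha\in\Phi(R(t))$ extends independently to the different components $C'$ of $P-R(t)$, and it extends to $C'$ in $f_{C'}(\alpha|_{\partial C'})$ ways. Taking $t=s$ gives
$$\hom(P,D;s\mapsto v)=\sum_{\substack{\alpha\in\Phi(R(s))\\ \alpha(s)=v}}\ \prod_{C'} f_{C'}(\alpha|_{\partial C'}), \tag{2}$$
where $C'$ ranges over the components of $P-R(s)$.

To compute $f_C$, take $t\in C$ from Lemma 3, so that $\partial C\subseteq R(t)\subseteq C\cup\partial C$. By (1), all neighbours of $C$ outside $C$ lie in $R(t)$. Hence $C\setminus R(t)$ is a union of components $C_1,\dots,C_j$ of $P-R(t)$, possibly with $j=0$. These pieces are smaller than $C$, since they omit $t$. As $C\cup\partial C=R(t)\cup C_1\cup\dots\cup C_j$, we get
$$f_C(\beta)=\sum_{\substack{\alpha\in\Phi(R(t))\\ \alpha|_{\partial C}=\beta}}\ \prod_{i=1}^{j} f_{C_i}(\alpha|_{\partial C_i}). \tag{3}$$

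There are at most $k^2$ pieces. Evaluate (3) for them in order of increasing size, storing only the nonzero values, and then evaluate (2). Each evaluation runs through one list $\Phi(R(t))$. It makes $O(1)$ table lookups per entry and adds up the resulting products by key.

The keys are tuples of at most $k$ vertices of $G$. So we can do all lookups in a table at once, by radix sorting the queries together with the table, and we can group the products by another radix sort. This takes time linear in $n$ plus the lengths of the lists. All counts are at most $n^k$ and fit in $O(1)$ words. ∎

**Proof of Theorem 2(a).** For a nonempty independent set $S\subseteq X$, let $H/S$ be the simple graph obtained by merging $S$ into one vertex $z_S$. Homomorphisms from $H$ that send all of $S$ to $v$ correspond to homomorphisms from $H/S$ that send $z_S$ to $v$. A set that is not independent cannot be sent to a single vertex. Inclusion–exclusion over the events $\varphi(h)=v$, for $h\in X$, therefore gives
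$$N_X(v)=\sum_{\substack{\emptyset\ne S\subseteq X\\ S\text{ independent}}}(-1)^{|S|+1}\hom(H/S,G;z_S\mapsto v).$$

By Proposition 4, it remains to check that no $H/S$ has a long hole. Such a hole must contain $z_S$, since $H$ has none. Its other vertices form an induced path $w_1\dots w_r$ of $H$, with $r\ge5$, on which exactly $w_1$ and $w_r$ have neighbours in $S$. If $w_1$ and $w_r$ have a common neighbour in $S$, it completes a long hole in $H$. If not, adding a neighbour in $S$ at each end gives a long $X$-path. Both are excluded. ∎

## 4. The lower bound

**Proof of Theorem 2(b).** Let $\Gamma$ be the $M$-edge graph to be tested for a triangle.

**Step 1: a nonnegative weight.** We define a graph $F$, a homomorphism $q:H\to F$, and a weight $\mu(\varphi)\ge0$ for each homomorphism $\varphi$ from $H$.

- If $H$ has a long hole, let $F=H$, let $q$ be the identity, and put $\mu(\varphi)=|\varphi(X)|$.
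- Otherwise $H$ has a long $X$-path, with ends $h,h'$. Let $F=H/\{h,h'\}$, let $q$ be the quotient map, and put $\mu(\varphi)=|X|-|\varphi(X)|$. The path becomes a long hole of $F$.

In both cases $F$ has a long hole, and $q$ is surjective on vertices and on edges. In the first case $\mu$ is always positive. In the second it is positive exactly when $\varphi$ identifies two vertices of $X$. So in both cases:

**(A)** if $\mu(\varphi)>0$, the image of $\varphi$ has at most $|V(F)|$ vertices;

**(B)** $\mu(\sigma\circ q)>0$ for every homomorphism $\sigma$ from $F$.

For a host $G$, put $Z(G)=\sum_{\varphi\in\operatorname{Hom}(H,G)}\mu(\varphi)$. Double counting gives $\sum_v N_X(v)=\sum_\varphi|\varphi(X)|$. In the first case this sum is $Z(G)$. In the second case,
$$Z(G)=|X|\cdot|\operatorname{Hom}(H,G)|-\sum_v N_X(v),$$
and Proposition 4 computes $|\operatorname{Hom}(H,G)|$ because $H$ has no long hole. Thus, for hosts of bounded degeneracy, $Z(G)$ can be obtained from the values $N_X(v)$ in linear time.

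**Step 2: the host.** Let $z_1\dots z_\ell$ be a long hole of $F$, with indices modulo $\ell$. We build $G$ from disjoint classes $V_z$, one for each $z\in V(F)$.

- For $z\in\{z_2,z_4,z_6\}$, the class $V_z$ is a copy of the set of ordered pairs $\{(a,b):ab\in E(\Gamma)\}$. Call these the *edge classes*.
- For every other $z$ on the hole, $V_z$ is a copy of $\{(a,a):a\in V(\Gamma)\}$. Call these the *diagonal classes*.
- For $z$ off the hole, $V_z$ is a single vertex.

Join $(a,b)\in V_{z_i}$ to $(c,d)\in V_{z_{i+1}}$ when $b=c$. Every remaining edge $zz'$ of $F$ has an end off the hole, since the hole is induced. For each such edge, join all of $V_z$ to all of $V_{z'}$. Finally, add an *apex* adjacent to every other vertex. Its only purpose is to keep the hosts connected.

Order the vertices with the edge classes first, then the diagonal classes, and then the at most $k-5$ other vertices. No two edge classes are joined. A pair $(a,b)\in V_{z_i}$ has at most two neighbours in diagonal classes, namely $(a,a)\in V_{z_{i-1}}$ and $(b,b)\in V_{z_{i+1}}$. So every vertex has at most $k$ later neighbours, and they can be listed in constant time. Hence $G$ has degeneracy at most $k$, has $O(M)$ vertices and edges, and can be built in time $O(M)$.

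A *transversal* is a homomorphism $\sigma:F\to G$ with $\sigma(z)\in V_z$ for all $z$. Only the edges of the hole constrain such a choice. They require the pairs $\sigma(z_1),\dots,\sigma(z_\ell)$ to be the steps of a closed walk in $\Gamma$ that crosses an edge three times and otherwise stays in place. Since $\Gamma$ has no loops, *a transversal exists if and only if $\Gamma$ has a triangle.*

**Step 3: inclusion–exclusion.** Label each vertex of $V_z$ by $z$, and each edge between $V_z$ and $V_{z'}$ by $zz'$. The apex and its edges get no label. The set of labels is $L=V(F)\cup E(F)$.

For $J\subseteq L$, obtain $G_J$ from $G$ by deleting all vertices and edges whose labels lie in $J$. Call $\varphi:H\to G$ *full* if every label occurs on the image of some vertex or edge of $H$. A homomorphism $\varphi:H\to G$ maps into $G_J$ exactly when $J$ consists of labels that it misses. Therefore
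$$\sum_{J\subseteq L}(-1)^{|J|}Z(G_J)=\sum_{\varphi\text{ full}}\mu(\varphi). \tag{4}$$

We claim that (4) is positive if and only if a transversal exists.

If $\sigma$ is a transversal, then $\sigma\circ q$ is full, and it has positive weight by (B). No weight is negative, so (4) is positive.

Conversely, suppose that $\varphi$ is full and $\mu(\varphi)>0$. Its image meets all $|V(F)|$ classes, so by (A) it has exactly one vertex $\sigma(z)$ in each class $V_z$. For each $zz'\in E(F)$, the image contains an edge labelled $zz'$, and this edge can only be $\sigma(z)\sigma(z')$. So $\sigma$ is a transversal.

Thus $\Gamma$ has a triangle exactly when (4) is positive. There are $2^{|L|}=O(1)$ graphs $G_J$. Each is a connected subgraph of $G$, so it has $O(M)$ edges and degeneracy at most $k$. By Step 1, the values $N_X$ on these hosts give the left side of (4) in additional time $O(M)$. ∎

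This completes the proof of Theorem 2, and hence of Theorem 1.
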